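\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\def\R{\mathbb{R}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\sech{\operatorname{sech}}
\def\M{\mathfrak{M}}
\def\Proof{\medskip\centerline{\bf Proof:}\medskip\noindent}

\begin{document}

\title{Legendre functions and exact step-like solutions\\ of the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reducing the spectral problem to the Legendre equation, we find all real pole-free solutions of the Painlev\'e-type ODE that the master symmetry of KdV imposes on the initial data. This proves the existence of the step-like solutions observed numerically by Adler, and gives their initial values in terms of gamma functions. It also settles his conjecture on their number, which holds precisely when one of the first integrals lies in $(-16,0)$. For large times these solutions develop the rarefaction wave and the undular bore of Gurevich and Pitaevskii.
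\end{abstract}

\section{Introduction}

For the Korteweg--de Vries equation,
\begin{equation}\label{kdv}
u_t=u_{xxx}+6uu_x,
\end{equation}
Gurevich and Pitaevskii \cite{GP} posed two model problems: the breaking of a wave and the decay of a step. The former has an exact solution governed by an ODE of Painlev\'e type \cite{Sul}, whose existence was proved in \cite{CV}. A candidate for the latter was proposed by Adler \cite{A}. He supplemented (\ref{kdv}) with the stationary equation for a combination of the master symmetry and the scaling,
\begin{equation}\label{string}
y_{xxx}+4uy_x+2u_xy=0,\qquad y=3t(u_{xx}+3u^2-4u)+x(u-2)+v,
\end{equation}
where $v_x=u$, $v_t=u_{xx}+3u^2$. At $t=0$ this constraint becomes
\begin{equation}\label{ode}
y'=xu'+2u-2,\qquad y'''+4uy'+2u'y=0.
\end{equation}
System (\ref{ode}) is invariant under the reflection $(x,y)\to(-x,-y)$ and has the first integrals
\[
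H_0=2yy''-y'^2+4uy^2,\qquad H_1=2ww''-w'^2+4(u-1)w^2,\qquad w=y+2x,
\]
which reduce it to a degenerate fifth Painlev\'e equation. Its power series solutions at the fixed singular point $x=0$ are parametrised by three arbitrary constants,
\[
a=y(0),\qquad u_0=u(0),\qquad c=y''(0)=3u'(0),
\]
which we call the {\it data}. A real solution is {\it regular} if it is smooth on the whole real line. It is {\it step-like} if, in addition, $u$ tends to $0$ at one end and to $1$ at the other.

Numerical experiments in \cite{A} indicated that regular solutions fill a three-dimensional domain, with step-like separatrices on its boundary. The existence of both kinds of solutions, their asymptotics and their connection formulae were left there as open problems. It was conjectured that there are four step-like solutions for all $H_0>-4$, $H_1<0$, namely two with
\begin{equation}\label{conj}
u\sim\frac{H_0+4}{16x^2},\qquad y+2x\to\pm\frac12\sqrt{-H_1}\qquad(x\to-\infty),
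\end{equation}
and their reflections.\footnote{The conjecture is printed in \cite{A} with $H_1>0$ and with $\sqrt{-H_1}/(2x)$ in place of $\sqrt{-H_1}/2$. The formal series preceding it, and the example $H_1=-6$, show that these are misprints. We will see that no regular solution has $H_1>0$.}

Here we solve these problems. Throughout, we write
\[
H_0=-16\nu^2,\qquad H_1=-16\theta^2,\qquad q=\tfrac14-\nu^2=\tfrac1{16}(H_0+4),
\]
where $\nu$ and $\theta$ are non-negative or imaginary, and set
\begin{equation}\label{alpha}
\alpha(\vartheta)=4\,\frac{\Gamma\left(\frac34+\frac{\vartheta+\nu}2\right)\Gamma\left(\frac34+\frac{\vartheta-\nu}2\right)}
{\Gamma\left(\frac14+\frac{\vartheta+\nu}2\right)\Gamma\left(\frac14+\frac{\vartheta-\nu}2\right)}.
\end{equation}
We prove that the solutions with $u(-\infty)=0$, $u(+\infty)=1$ are in one-to-one correspondence with the pairs $H_0>-4$, $\vartheta>-1$. They have $H_1=-16\vartheta^2$ and
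\begin{equation}\label{stepdata}
y(0)=\alpha(\vartheta),\qquad u(0)=2\vartheta^2+2q-\tfrac12\alpha(\vartheta)^2.
\end{equation}
Thus the conjecture is true for $-16<H_1<0$. It fails for $H_1\le-16$, where only two of the four solutions exist. Every step-like solution extends to a solution of (\ref{kdv}), (\ref{string}) that is analytic for all real $x$ and $t$.

In Section \ref{sec:ric} we translate regularity into a property of a single Riccati equation, and in Section \ref{sec:lit} we compare this approach with earlier work. The Riccati equation is solved in Section \ref{sec:reg}, which yields all regular solutions. Section \ref{sec:asy} contains their asymptotics and the connection formula. Step-like solutions are classified in Section \ref{sec:step} and illustrated in Section \ref{sec:ex}. Their large-time behaviour is found in Section \ref{sec:time}, and Section \ref{sec:con} lists some remaining questions.

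\section{Reduction to a Riccati equation}\label{sec:ric}

We will use the linear equations associated with (\ref{kdv}),
\begin{equation}\label{lax}
\psi_{xx}=(z-u)\psi,\qquad \psi_t=(4z+2u)\psi_x-u_x\psi,\qquad z=\kappa^2.
\end{equation}
By the spectrum of $u$ we mean the spectrum of $\partial_x^2+u$. Let $u$ be real, smooth and bounded. For $z$ off the spectrum, the first equation (\ref{lax}) has Weyl solutions $\psi_\pm$ that decay exponentially at $\pm\infty$, together with their first derivatives in $x$ and $z$. The Weyl functions $m_\pm=\psi_\pm'/\psi_\pm$ satisfy $\mp\Im m_\pm>0$ for $\Im z>0$, and their values at $x=0$ determine $u$. As $\kappa\to+\infty$ we have $m_\pm\sim\mp\kappa$, and $m_-$ is asymptotic to the formal solution
\begin{equation}\label{formal}
m=\kappa-\frac{u}{2\kappa}+\frac{u'}{4\kappa^2}+\dots
\end{equation}
of $m'+m^2=z-u$. The potential is {\it reflectionless} on a real set if $m_+(z+i0)=\overline{m_-(z+i0)}$ almost everywhere on this set.

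We need the following known results.

\medskip
\noindent{\bf (A)} \cite{Mar,Kot,HMR}. For every function
\begin{equation}\label{march}
M(\kappa)=\kappa-\int_{[-1,1]}\frac{d\sigma(\tau)}{\kappa-\tau},\qquad \sigma\ge0,\qquad \int\frac{d\sigma(\tau)}{1-\tau^2}\le1,
\end{equation}
there is a unique potential with $m_\mp|_{x=0}=M(\pm\kappa)$ for $\Re\kappa>0$. These potentials form the Marchenko class $\M$, which is shift-invariant and compact in $C^\infty_{\rm loc}(\R)$. They are real analytic, satisfy $0\le u\le2$, and have spectrum in $(-\infty,1]$. Each of them is the initial value of a solution of (\ref{kdv}) that is real analytic on $\R^2$ and stays in $\M$.

\medskip
\noindent{\bf (B)} \cite{Rem}. Let $u\in\M$, and let $\Im m_+(z+i0)\ne0$ almost everywhere on a set $S$. Then every limit of $u(x+x_n)$, $x_n\to+\infty$, is reflectionless on $S$.

\medskip
\noindent{\bf (C)} (see \cite{SY}). Let a bounded potential be reflectionless on its spectrum. If the spectrum is $(-\infty,z_0]$, the potential is the constant $z_0$. If the spectrum is $(-\infty,0]\cup[k^2,1]$ with $0<k<1$, the potential is $k^2-1+2\,{\rm dn}^2(x+x_0,k)$.

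\medskip
Our definition of regularity involves no growth condition, so we begin with an a priori bound. Subtracting the first integrals gives
\begin{equation}\label{diff}
4(u-1)(x+y)=-y''+\frac{y'+y^2+\gamma}{x},\qquad \gamma=1+\frac{H_1-H_0}4 .
\end{equation}

{\bf Lemma 1.} {\it For every regular solution, $u$ is bounded.}

\Proof
By reflection it suffices to take $x\ge1$. Set $\eta=1+y/x$ and $e=\eta-u+\frac12$. Then (\ref{ode}) and (\ref{diff}) give
\[
(x^2e)'=x\eta,\qquad \eta''+\frac{\eta'}x=1-3\eta^2+4e\eta+\frac{\eta+\gamma-1}{x^2}.
\]
Let $\mathcal E=\mathcal E(X)=\max_{[1,X]}|e|$. For $[s,s+\ell]\subset[1,X]$ with $\ell\le1$, let $\varpi_s$ be the probability density on this interval proportional to $\sin^4(\pi(x-s)/\ell)$, and let $J^2=\int\varpi_s\eta^2dx$. Multiply the second equation by $\varpi_s$ and integrate by parts. The Cauchy--Schwarz inequality gives
\begin{equation}\label{J}
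3J^2\le(4\mathcal E+C\ell^{-2})J+C,
\end{equation}
with $C$ independent of $s$, $\ell$ and $X$.

Suppose that $\mathcal E\to\infty$, and take $\ell=L\mathcal E^{-1/2}$ with $L^2=4C$. For large $X$, (\ref{J}) implies $J\le\frac32\mathcal E$. Integrating over $s$, we obtain
\[
\int_2^x\tau|\eta(\tau)|\,d\tau\le\frac32\mathcal E\int_{2-\ell}^x(s+\ell)\,ds\le\frac34\mathcal E(x+\ell)^2,\qquad 2\le x\le X-\ell.
\]
The first equation now shows that $\mathcal E(X-\ell)\le0.9\,\mathcal E(X)$ for large $X$. Let $X_j$ be the first point where $\mathcal E=1.1^j$. Then $X_j-X_{j-1}\le L\cdot1.1^{-j/2}$ for large $j$, so $e$ blows up at a finite point, a contradiction.

Hence $e$ is bounded. By (\ref{J}) with $\ell=1$, both $\eta$ and $\eta''+\eta'/x$ are uniformly bounded in $L^1$ on unit intervals. Therefore $\eta$ is bounded, and so is $u$. \hfill$\square$

\bigskip
In terms of $Y=y+2xz$, system (\ref{ode}) reads
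\begin{equation}\label{Y}
Y'''+4(u-z)Y'+2u'Y=-8z(z-1),
\end{equation}
see \cite{A}. Consequently, if $\psi$ solves the first equation (\ref{lax}), then so does
\begin{equation}\label{chi}
\chi=8z(z-1)\psi_z-2Y\psi'+Y'\psi .
\end{equation}
With $m=\psi'/\psi$, the quantity
\[
\Delta=(\chi/\psi)'=8z(z-1)m_z-2Y(z-u-m^2)-2Y'm+Y''
\]
therefore satisfies $\Delta'=-2m\Delta$. The equation $\Delta=0$ is the projectivisation of
\begin{equation}\label{W}
8z(z-1)\Psi_z=W\Psi,\qquad W=\begin{pmatrix}-Y'&2Y\\2(z-u)Y-Y''&Y'\end{pmatrix},
\end{equation}
and $\det W$ equals $H_0$ at $z=0$ and $H_1$ at $z=1$. At $x=0$, in the variables $\xi=1/\kappa$ and $n=m/\kappa$, the equation $\Delta=0$ takes the form
\begin{equation}\label{ric}
4(1-\xi^2)\frac{dn}{d\xi}=2a(n^2-1+u_0\xi^2)-4u_0\xi n+c\,\xi^2 .
\end{equation}
The essential point is that $\xi=0$ is not singular. Let $n(\xi)$ be the solution with $n(0)=1$, and put $M(\kappa)=\kappa\,n(1/\kappa)$. This function is meromorphic off $[-1,1]$, and $M=\kappa+O(1/\kappa)$ at infinity.

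\medskip
{\bf Theorem 1.} {\it Real data $(a,u_0,c)$ belong to a regular solution if and only if $\Im M>0$ for $\Im\kappa>0$. This solution is unique, and $u$ is the potential in $\M$ corresponding to $M$.}

\Proof
Let the solution be regular. By Lemma 1, $y=a+x(u-2)+\int_0^xu$ is $O(|x|)$. Since $y$ is a quadratic form in the solutions of $\psi''+u\psi=0$ and $u$ is bounded, $y'=O(|x|)$ as well. So for $\psi=\psi_\pm$ the solution $\chi$ decays, and is proportional to $\psi_\pm$. This means that $\Delta=0$ for $m=m_\pm$. Uniqueness for (\ref{ric}) gives $m_\mp|_{x=0}=M(\pm\kappa)$. Thus $M$ preserves the upper half-plane, and the data determine the solution.

Conversely, suppose that $M$ preserves the upper half-plane. Then $M=\kappa-\int d\sigma/(\kappa-\tau)$, where $\sigma\ge0$ has compact support and only isolated atoms outside $[-1,1]$. The functions $M(\kappa)$ and $M(-\kappa)$ are distinct solutions of one Riccati equation, so
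\begin{equation}\label{odd}
\frac{M(\kappa)-M(-\kappa)}{2\kappa}=1-\int\frac{d\sigma(\tau)}{\kappa^2-\tau^2}
\end{equation}
cannot vanish at a point $\kappa>1$ where both are finite. This rules out the atoms and gives the last inequality in (\ref{march}). Let $u\in\M$ be the corresponding potential.

Now take the formal power series solution of (\ref{ode}) with the given data, and form the series (\ref{formal}). Comparing leading powers of $\kappa$ in $\Delta'=-2m\Delta$ shows that $\Delta=0$. By (\ref{ric}), the series (\ref{formal}) at $x=0$ is then the expansion of $M$. But this expansion determines all derivatives of the potential at $x=0$. So the formal solution is the Taylor series of the analytic function $u$, and $u$ satisfies (\ref{ode}) on the whole line. \hfill$\square$

\section{Comparison with earlier work}\label{sec:lit}

The closest work is \cite{A}. From it we take the constraint (\ref{string}), its zero curvature representation and its first integrals. Multi-component versions were studied in \cite{AK}. Meromorphy results for solutions of equations of this type were obtained in \cite{DSS}; the question here is which solutions have no real poles.

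Two ideas behind Theorem 1 are familiar in other settings. Stieltjes transforms that satisfy first-order ODEs underlie the link between orthogonal polynomials and Painlev\'e equations \cite{Mag}. Monodromy data of special Painlev\'e transcendents can be computed at a point where the linear problem reduces to a classical equation \cite{Kit}. Connection formulae for Painlev\'e equations have a long history \cite{MTW,IN}, and the asymptotics in Section \ref{sec:asy} have the shape usual in that theory. We derive them directly, since we need them for every regular solution.

The decay of a step that approaches its limits quickly was analysed in \cite{Kh,EGKT}. Those results do not apply here, because our profiles approach the upper level only as $1/x$. Our solutions are closer to the soliton gas of \cite{GGJM}, but their spectral interval reaches the origin. In Section \ref{sec:time} we use an obstacle problem of the kind introduced by Lax and Levermore \cite{LL}.

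\section{The set of regular solutions}\label{sec:reg}

Put $\xi=\tanh s$, so that the complement of $[-1,1]$ in the $\kappa$-sphere becomes the strip $|\Im s|<\pi/2$. The substitution $\frac12(u_0\xi-an)=\varphi_s/\varphi$ turns (\ref{ric}) into the associated Legendre equation,
\begin{equation}\label{leg}
\varphi_{ss}=(\theta^2+q\sech^2s)\,\varphi,\qquad \varphi(0)=1,\quad\varphi_s(0)=-a/2.
\end{equation}
Here we have used the values of the first integrals at $x=0$, which give
\begin{equation}\label{data}
u_0=2\theta^2+2q-\tfrac12a^2,\qquad 2ac=H_0+4(u_0-1)^2-4a^2u_0 .
\end{equation}

Assume first that $a\ne0$. Then $a$, $H_0$, $H_1$ determine the data, and
\begin{equation}\label{wr}
M=\frac1a\left(u_0-2\kappa\frac{\varphi_s}{\varphi}\right),\qquad M(\kappa)-M(-\kappa)=\frac{2\kappa}{\varphi(s)\varphi(-s)} .
\end{equation}
The second formula follows from the constancy of the Wronskian of $\varphi(s)$ and $\varphi(-s)$. The equation in (\ref{leg}) has the solutions $f_{\pm\theta}$, where
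\[
f_\theta=\frac{e^{-\theta s}}{\Gamma(1+\theta)}\ {}_2F_1\left(\tfrac12-\nu,\tfrac12+\nu;1+\theta;\tfrac{1-\xi}2\right)
\]
is entire in $\theta$. By \cite[\S14.5(i)]{DLMF},
\[
f_\theta(0)=2^{-\theta}\sqrt\pi\,\Lambda(\theta),\qquad \partial_sf_\theta(0)=-2^{1-\theta}\sqrt\pi\,\Lambda(\theta-1),
\]
where $1/\Lambda(\theta)=\Gamma(\frac34+\frac{\theta+\nu}2)\Gamma(\frac34+\frac{\theta-\nu}2)$. Note that $\alpha(\theta)=4\Lambda(\theta-1)/\Lambda(\theta)$. The reflection formula for the gamma function gives
\begin{equation}\label{refl}
2\pi^2\Lambda(\theta-1)\Lambda(-\theta)=\cos\pi\nu+\sin\pi\theta .
\end{equation}
With $[f,g]=fg_s-f_sg$, we have
\[
[f_\theta,f_{-\theta}]=\frac2\pi\sin\pi\theta,\qquad [f_\theta,\varphi]=-2^{-\theta-1}\sqrt\pi\,D(\theta),
\]
where $D(\theta)=a\Lambda(\theta)-4\Lambda(\theta-1)$.

Let $\theta$ be real and non-integer. On the half-line $\Im s=\pi/2$, $\Re s>0$, the functions $e^{\pm i\pi\theta/2}f_{\pm\theta}$ are real. Expanding $\varphi$ in this basis, we find there
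\[
\Im(\varphi_s\bar\varphi)=-\frac\pi2[f_\theta,\varphi][f_{-\theta},\varphi]=-\frac{\pi^2}8D(\theta)D(-\theta).
\]
By analyticity this holds for all real $\theta^2$. The half-line corresponds to the lower side of $0<\kappa<1$. Together with the reflection symmetry, this gives
\begin{equation}\label{flux}
\Im M(\kappa+i0)=\frac{|\kappa|\,r_\mp}{|\varphi|^2}\quad\text{for }0<\pm\kappa<1,\qquad r_-=-\frac{\pi^2}{4a}D(\theta)D(-\theta),
\end{equation}
where $r_+$ is obtained from $r_-$ by $a\to-a$. The constant $r_\pm$ belongs to the Weyl function $m_\pm$. From (\ref{refl}),
\begin{equation}\label{sum}
r_++r_-=2\cos\pi\nu .
\end{equation}

Now let $a=0$ and $0<u_0<2$. Then $\theta=u_0/2$, $q=\theta(1-\theta)$ and $\varphi=\cosh^\theta s$. Equation (\ref{ric}) is linear, and
\begin{equation}\label{lin}
n=(1-\xi^2)^\theta\left(1+\frac c4\int_0^\xi\frac{\tau^2\,d\tau}{(1-\tau^2)^{\theta+1}}\right).
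\end{equation}
Near $\xi=1$ the integral equals $\frac12B(\frac32,-\theta)$ plus $(1-\xi)^{-\theta}$ times a real analytic function. Therefore the second formula (\ref{wr}), the first formula (\ref{flux}) and (\ref{sum}) remain valid, with
\[
r_\pm=\left(1\pm\frac c{c_\theta}\right)\sin\pi\theta,\qquad c_\theta=\frac{16\,\theta\,\Gamma(\frac32-\theta)}{\sqrt\pi\,\Gamma(1-\theta)}.
\]

Two families of elementary solutions from \cite{A} have $H_0=-4$. One is $u=0$, $y=a-2x$. The other is the soliton $u=2\sech^2(x+x_0)$, for which $H_1=-16$ and $a=2\tanh x_0$.

\medskip
{\bf Theorem 2.} {\it Apart from these two families, the regular solutions are exactly those with $H_0>-4$, $H_1\le0$ whose data satisfy one of the following conditions:
\begin{itemize}
\item[(i)] $\theta<1$, $a\neq0$ and $|\alpha(-\theta)|\le|a|\le\alpha(\theta)$;
\item[(ii)] $\theta\ge1$ and $|a|=\alpha(\theta)$;
\item[(iii)] $a=0$, $0<u_0<2$ and $|c|\le c_\theta$.
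\end{itemize}}

\Proof
{\it The case $a=0$.} For a regular solution, $0\le u\le2$. If $u_0$ is $0$ or $2$, then $x=0$ is an extremum and $c=0$, which gives the data of an elementary solution. Otherwise, the necessary conditions $r_\pm\ge0$ amount to (iii). They are also sufficient. Indeed, by (\ref{lin}), $M$ is holomorphic in the upper half-plane, bounded near $\pm1$ and $o(1/\kappa)$ near $0$, so the Phragm\'en--Lindel\"of principle applies to $\Im M$.

\medskip
\noindent{\it Necessity for $a\ne0$.} By (\ref{march}), $M$ has no poles with $|\kappa|>1$. So $\varphi>0$ for real $s$, and $\theta$ is real.

A non-constant holomorphic self-map of the upper half-plane satisfies $C^{-1}\varepsilon\le\Im M(i\varepsilon)\le C/\varepsilon$ for small $\varepsilon>0$. By (\ref{wr}), $\Im M(i\varepsilon)=\varepsilon/|\varphi|^2$. For $\nu>0$ we have $|\varphi|\asymp\varepsilon^{1/2\pm\nu}$ with one of the two signs. Hence $\nu\le\frac12$, that is, $q\ge0$.

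The function (\ref{odd}) is positive and concave in $z>1$, so it is at least a positive multiple of $z-1$ near $z=1$. If $\theta>0$ and $\varphi$ is proportional to neither $f_\theta(s)$ nor $f_\theta(-s)$, then $\varphi(s)\varphi(-s)\asymp(z-1)^{-\theta}$. By (\ref{wr}), this forces $\theta\le1$.

Let $q=0$. Then $r_\pm=0$ by (\ref{sum}), and $f_{\pm\theta}=e^{\mp\theta s}/\Gamma(1\pm\theta)$. Either $\varphi$ is an exponential, and then $M=\kappa$ and $u=0$, or $\theta$ is a positive integer. In the remaining case $\theta=1$ and $|a|<2$, which gives the soliton.

Let $q>0$, so that $\cos\pi\nu>0$ and $\Lambda>0$ on $(-1,\infty)$. For $\theta>1$ we have just seen that $\varphi$ is proportional to $f_\theta(\pm s)$, which is (ii). For $\theta=1$ we have $D(-1)=\frac q4D(1)$, so $r_+r_-\le0$. One of $r_\pm$ must vanish, and this is again (ii). For $\theta<1$,
\begin{equation}\label{rminus}
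r_-=\frac{\pi^2}{4a}\Lambda(\theta)\Lambda(-\theta)\bigl(\alpha(\theta)-a\bigr)\bigl(a-\alpha(-\theta)\bigr),
\end{equation}
and $|\alpha(-\theta)|\le\alpha(\theta)$ by (\ref{refl}). The inequalities $r_\pm\ge0$ are therefore equivalent to (i).

\medskip
\noindent{\it Sufficiency for $a\ne0$.} We may assume $a>0$. In the space of parameters $(q,\theta,a)$ with $q>0$, let $\mathcal A_1$ be the set (i), and let $\mathcal A_2$ be the set $a=\alpha(\theta)$, $\theta\ge\frac12$. Both are connected, they intersect, and $r_\pm\ge0$ on both. Fix $\omega$ with $\Im\omega<0$. We claim that the number of solutions of $M(\kappa)=\omega$ in the upper half-plane is constant on each set.

There are no solutions on $\R\setminus\{0,\pm1\}$ or near infinity. By the argument principle, it is enough to exclude solutions near $\kappa_0=0,\pm1$, locally uniformly in the parameters.

In the variable $\kappa$, system (\ref{W}) at $x=0$ has a simple pole at $\kappa_0$. Its residue $R$ is real and traceless, and $4R^2=d^2$, where $d=2\nu$ for $\kappa_0=0$ and $d=\theta$ for $\kappa_0=\pm1$. Suppose that $d^2<1$. Then there is no resonance, and the solution representing $M=\Psi_2/\Psi_1$ has the form
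\[
\Psi=T(\zeta)\Phi,\qquad\Phi=\zeta^R\Psi_0,\qquad\zeta=\kappa-\kappa_0 .
\]
Here $T=I+O(\zeta)$ is analytic in $\zeta$ and the parameters, and is real for real $\zeta$. On a small semicircle $\zeta=\varepsilon e^{i\tau}$, the function $j(\tau)=\Im(\Phi_2\bar\Phi_1)$ satisfies $j''=-d^2j$ and is non-negative at $\tau=0,\pi$. Since $d^2<1$, it is non-negative on $[0,\pi]$. Thus $M$ lies within spherical distance $O(\varepsilon)$ of the closed upper half-plane, and avoids $\omega$.

This leaves the points $\kappa_0=\pm1$ on $\mathcal A_2$, where $\varphi$ is proportional to $f_\theta$. Since $\theta>0$, Gauss's formula shows that the hypergeometric factor $F$ in $f_\theta$ has a finite non-zero limit at $\xi=-1$, and $(1+\xi)F_\xi\to0$ there. So $\varphi_s/\varphi\to-\theta$ as $\kappa\to\pm1$, locally uniformly in the parameters, and $M$ has real limits. The claim follows.

The regular solution $u=1$, $y=1$ belongs to $\mathcal A_1$ by the necessity part, and for it the number in question is zero. Hence $M$ omits the lower half-plane throughout $\mathcal A_1\cup\mathcal A_2$, and Theorem 1 applies. \hfill$\square$

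\section{Asymptotics and the connection formula}\label{sec:asy}

The limits of $u$ can be read off from the Weyl functions.

\medskip
{\bf Lemma 2.} {\it Let $u\in\M$. If $m_+$ is meromorphic and real on $z>0$, then $u(+\infty)=0$. If $\Im m_+(z+i0)\ne0$ almost everywhere on $(0,1)$, then $u(+\infty)=1$.}

\Proof
Suppose that $u\not\to0$. Since $u\ge0$ is uniformly continuous, far-apart translates of one wide test function have Rayleigh quotients bounded below by a positive number. The half-line operator then has essential spectrum in $z>0$, which is impossible in the first case.

In the second case, (\ref{march}) shows that $\Im m_+\ne0$ for $z<0$ as well. By (B), every limit of $u(x+x_n)$ is reflectionless on $(-\infty,1)$. It belongs to $\M$, so it equals $1$ by (C). \hfill$\square$

\medskip
{\bf Theorem 3.} {\it Consider a regular solution with $H_0>-4$, and let $x\to\pm\infty$. If $r_\pm=0$, then
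\begin{equation}\label{low}
u=\frac{q}{x^2}+O(x^{-3}),\qquad y=-2x+B+O(x^{-2})
\end{equation}
for some constant $B$. If $r_\pm>0$, then
\begin{equation}\label{up}
u=1+\frac{\rho_\pm}{|x|}\cos\left(2|x|+\frac{b_\pm}2\ln|x|+\delta_\pm\right)+O(x^{-2})
\end{equation}
for some constant $\delta_\pm$, where
\[
b_\pm=\frac2\pi\ln r_\pm,\qquad \rho_\pm^2=b_\pm^2-\frac{H_0}4 .
\]
With the convention $b_\pm=-\infty$ in the case (\ref{low}), the two ends are related by
\begin{equation}\label{conn}
e^{\pi b_+/2}+e^{\pi b_-/2}=2\cosh\frac{\pi\sqrt{H_0}}4 .
\end{equation}}

\Proof
Formula (\ref{conn}) is (\ref{sum}). For the rest it suffices to take $x\to+\infty$.

\medskip
\noindent{\it The case $r_+=0$.} Here $\varphi$ is proportional to one of $f_{\pm\theta}(-s)$, or else (\ref{lin}) is holomorphic at $\xi=-1$. So $M$ is real and meromorphic on the whole half-line $\kappa<0$. By Lemma 2, $u\to0$, and therefore $w=o(x)$. The function $p=w'=xu'+2u$ is $O(x)$. By (\ref{Y}) at $z=1$,
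\[
p''=\left(4-4u-\frac{2w}x\right)p+\frac{4uw}x,\qquad (x^2u)'=xp .
\]
By the maximum principle, a polynomially bounded solution of $p''=(4+o(1))p+O(x^{-k})$ satisfies $p,p'=O(x^{-k})$. Hence $p$ and $p'$ are bounded, and the formula for $H_1$ shows that $w$ is bounded.

Now $u=O(x^{-k})$ implies $p,p'=O(x^{-k-1})$ and $(x^2u)'=O(x^{-k})$. Applying this with $k=0,\frac12,\frac32,2$ in turn gives $x^2u={\rm const}+O(1/x)$ and $w=B+O(x^{-2})$. The formula for $H_0$ identifies the constant as $q$.

\medskip
\noindent{\it The case $r_+>0$.} By Lemma 2, $u\to1$. Set $f=x(u-1)$ and $N=y-f$, so that $N'=u-1$ and $y=o(x)$. The linear equation for $y$ has bounded coefficients, so $S=1+|y|+|y'|+|y''|$ is also $o(x)$. By (\ref{diff}), $N=y+y''/4+o(S)$. The identity
\[
H_0=4(y+y''/4)^2-y'^2-y''^2/4+4(u-1)y^2
\]
then gives $S\le C(1+|N|)$. Again by (\ref{diff}), the function $\tilde N=N+y'/(4x+4y)=N+o(1)$ satisfies
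\[
\tilde N'=O(S^2/x^2)=o(1/x)\,(1+|\tilde N|).
\]
The second estimate shows that $S=O(x^{1/4})$. The first then shows that $\tilde N$ converges. So $S$ is bounded, and $N=b+O(1/x)$ for some constant $b$.

Equation (\ref{diff}) now becomes
\[
f''+4f=\frac{b^2+\gamma-2bf-3f^2}x+O(x^{-2}).
\]
In the equation for $F=f'+2if$, the only resonant term of order $1/x$ is $ibF/(2x)$. The other terms are removed by adding to $F$ a quadratic polynomial in $F,\bar F$ divided by $x$. Thus $f=\rho\cos(2x+\frac b2\ln x+\delta)+O(1/x)$. Substituting $y=b+f+O(1/x)$ into the first integral gives $H_0=4b^2-4\rho^2$.

It remains to find $b$. Let $\Im z\ge0$, $\frac14\le|z|\le\frac34$, and $\lambda=\sqrt{z-1}$ with $\Re\lambda\ge0$. Since $\lambda\ne0,\pm i$, a transformation $I+O(1/x)$ of the first-order system removes the oscillating term of the potential and leaves an error $O(x^{-2})$, as in \cite{HL}. So we can normalise
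\[
\psi_+=e^{-\lambda x}\bigl(1+O(1/x)\bigr),\qquad m_+=-\lambda+\mu/x,\quad\mu=O(1),
\]
with $\psi_+$ continuous in $z$ and holomorphic for $\Im z>0$.

For $\Im z>0$, the ratio $\beta=\chi/\psi_+$ does not depend on $x$, and (\ref{chi}) gives
\[
\beta=2\lambda y+y'+2z-4z\mu+O(1/x).
\]
Since $\mu'-2\lambda\mu=-f+O(1/x)$, the mean value of $\mu$ over $x$ is zero. Averaging, we get $\beta=2\lambda b+2z$. Hence $\psi=A(z)\psi_+$ satisfies $\chi=0$ if
\[
\frac{A_z}A=-\frac b{4z\lambda}-\frac1{4(z-1)} .
\]
For real $z$ we have $|\Im(\psi'\bar\psi)|=|A|^2|\lambda|$. Along the upper semicircle from $z=-\frac12$ to $z=\frac12$, the real part of $\int dz/(z\lambda)$ is $-\pi$. So $|\Im(\psi'\bar\psi)|$ is multiplied by $e^{\pi b/2}$.

On the other hand, at $x=0$ the equation $\chi=0$ with $\psi'=M\psi$ is solved by $\psi=\kappa^{-1/2}\varphi$, where now $\Re\kappa\le0$. By (\ref{wr}) and (\ref{flux}), $|\Im(\psi'\bar\psi)|$ equals $1$ for $z<0$ and $r_+$ for $0<z<1$. Therefore $r_+=e^{\pi b/2}$. \hfill$\square$

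\section{Step-like solutions}\label{sec:step}

{\bf Theorem 4.} {\it For every $H_0>-4$ and $\vartheta>-1$ there is exactly one regular solution of (\ref{ode}) with this value of $H_0$ such that
\[
u(-\infty)=0,\qquad u(+\infty)=1,\qquad \lim_{x\to-\infty}(y+2x)=2\vartheta .
\]
These solutions and their reflections are the only step-like solutions. They have $H_1=-16\vartheta^2$ and the initial values (\ref{stepdata}). They obey (\ref{low}) at $-\infty$, and (\ref{up}) at $+\infty$ with $b_+=\frac2\pi\ln(2\cos\pi\nu)$.

Each of them extends to a real analytic solution of (\ref{kdv}), (\ref{string}) on $\R^2$, with $0\le u\le2$ and the same limits of $u$ for every $t$.}

\Proof
By Theorems 2 and 3, we are looking for the regular solutions with $q>0$ and $r_-=0$. For these, $r_+=2\cos\pi\nu>0$.

In case (i), formula (\ref{rminus}) gives $a=\alpha(\vartheta)$ with $\vartheta=\pm\theta$. Both values are admissible unless $\alpha(-\theta)=0$. This exception occurs exactly when $q=\theta(1-\theta)$, and then case (iii) supplies the one missing solution: $a=0$, $c=c_\theta$, to which we assign $\vartheta=-\theta$. In case (ii) only $a=\alpha(\theta)$ is possible, since $a=-\alpha(\theta)$ gives $r_+=0$. Altogether we obtain one solution for each $\vartheta>-1$. In every case $\varphi$ is proportional to $f_\vartheta$, and (\ref{stepdata}) follows from (\ref{data}).

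Next we compute $B$. Since $u(-\infty)=0$, the proportionality of $\chi$ and $\psi_-$ extends to $z=1$. There it says that $2wm_--w'$ is constant. Its limit at $-\infty$ is $2B$. Its value at $x=0$ is
\[
2aM(1)-2u_0=-4\lim_{s\to+\infty}\varphi_s/\varphi=4\vartheta .
\]

Finally, let $u(x,t)$ be the solution given by (A), and fix $v$ by $v(0,0)=a$. The expression $Z=y_{xxx}+4uy_x+2u_xy$ is a symmetry of (\ref{kdv}), so $Z_t=Z_{xxx}+6(uZ)_x$ \cite{A}. It vanishes at $t=0$, hence so do all its $t$-derivatives, and $Z=0$ by analyticity.

For a Weyl solution, $\psi_t-(4z+2u)\psi_x+u_x\psi$ is again a decaying solution of the first equation (\ref{lax}). So the second equation (\ref{lax}) preserves Weyl solutions. Thus $m_\pm$ evolve by a M\"obius transformation whose matrix is unimodular, entire in $z$ and real for real $z$. This preserves the hypotheses of Lemma 2 at both ends. \hfill$\square$

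\medskip
Counting the roots $\vartheta>-1$ of $H_1=-16\vartheta^2$, we obtain the answer to the conjecture.

\medskip
{\bf Corollary.} {\it Let $H_0>-4$. System (\ref{ode}) has exactly four step-like solutions if $-16<H_1<0$, and exactly two if $H_1\le-16$ or $H_1=0$. For $H_1\le-16$ only the upper sign in (\ref{conj}) occurs. There are no step-like solutions if $H_0\le-4$ or $H_1>0$.}

\section{Examples}\label{sec:ex}

\noindent{\bf Example 1: the constant solution $u=1$, $y=a$.} Here $H_0=4a^2$, $H_1=-4$, and
\[
M=\sqrt{\kappa^2-1},\qquad\varphi=(1-\xi^2)^{-1/4}e^{-\frac a2\arcsin\xi}.
\]
Formula (\ref{flux}) gives $r_\pm=e^{\pm\pi a/2}$. So $b_\pm=\pm a$ and $\rho_\pm=0$, in agreement with Theorem 3.

\medskip
\noindent{\bf Example 2: $H_0=0$, $H_1=-4$.} The two solutions of Theorem 4 have
\[
y(0)=\frac4\pi,\quad u(0)=1-\frac8{\pi^2}\qquad\text{and}\qquad y(0)=0,\quad u(0)=1,\quad u'(0)=\frac8{3\pi}.
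\]
For both of them, $b_+=\rho_+=\frac2\pi\ln2$.

\medskip
\noindent{\bf Example 3: $H_0=-2$, $H_1=-6$.} These are the values for which a separatrix was located by shooting in \cite{A}. Formula (\ref{alpha}) gives $y(0)\approx1.352$ and $y(0)\approx-0.483$ for the two solutions of Theorem 4, with $\rho_+\approx0.711$. A solution with these first integrals is regular exactly when $|y(0)|$ lies in the closed interval between the moduli of these two numbers.

\section{Large-time behaviour}\label{sec:time}

We now show that, despite their slowly decaying tails, these solutions follow the Gurevich--Pitaevskii scenario.

\medskip
{\bf Theorem 5.} {\it Let $u(x,t)$ be a solution from Theorem 4 with $u(-\infty,t)=0$. Let $|t_n|\to\infty$ and $x_n/t_n\to V\in\R$, and let $U(x)$ be any locally uniform limit of $u(x_n+x,t_n)$.

If $t_n\to-\infty$, then $U=0$ for $V\ge0$, $U=-V/6$ for $-6<V<0$, and $U=1$ for $V\le-6$.

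If $t_n\to+\infty$, then $U=0$ for $V<-4$ and $U=1$ for $V\ge6$. For $-4<V<6$,
\begin{equation}\label{bore}
U=k^2-1+2\,{\rm dn}^2(x+x_0,k),\qquad V=-2(1+k^2)+\frac{4k^2(1-k^2)K(k)}{E(k)-(1-k^2)K(k)},
\end{equation}
where $K$ and $E$ are the complete elliptic integrals.}

\Proof
For all $t$, equations (\ref{lax}) are compatible with (\ref{W}), where now
\[
Y=24tz^2+(12tu+2x-24t)z+y,
\]
and $\det W$ still takes the values $H_0,H_1$ at $z=0,1$ \cite{A}. Let $\psi$ solve (\ref{lax}) with $(\psi,\psi_x)=(\varphi,M\varphi)$ at $x=t=0$. Then $\kappa^{-1/2}\psi$ satisfies $\chi=0$ everywhere.

Denote by $\psi_n(\kappa)$ and $M_n(\kappa)$ the values of $\psi$ and $\psi_x/\psi$ at $(x_n,t_n)$. Then $M_n$ is the function (\ref{march}) of the shifted potential, and $M_n\to M_U$. By (\ref{lax}) and (\ref{formal}), $\ln\psi_n-\kappa x_n-4\kappa^3t_n$ is holomorphic off $[-1,1]$ and vanishes at infinity. Wronskians are conserved, so the second formula (\ref{wr}) and the first formula (\ref{flux}) hold for $M_n$ and $\psi_n$.

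\medskip
\noindent{\it The limiting phase.} Along a subsequence, $Y/|t_n|$ and its $x$-derivatives converge to polynomials $\hat Y,\hat Y',\hat Y''$ in $z$. Hence $|t_n|^{-1}\ln\psi_n$ converges off $[-1,1]$ to a function $g$ with
\[
g'=\frac{2\hat YM_U-\hat Y'}{4\kappa(\kappa^2-1)},\qquad g=\epsilon(V\kappa+4\kappa^3)+O(1/\kappa),\qquad\epsilon=\operatorname{sign}t_n .
\]
Dividing $\Delta=0$ by $|t_n|$, we see that $M_U(\pm\kappa)$ are the two roots $m$ of
\[
(2\hat Ym-\hat Y')^2=-\lim t_n^{-2}\det W .
\]
The right-hand side vanishes at $z=0,1$. So $g$ is odd, and $(z-1)g'^2$ is a real polynomial in $z$.

It follows that $h=\Re g$ is continuous in the plane and vanishes on the imaginary axis. Call the intervals of $(0,1)$ where $g'^2<0$ the {\it bands}. In $\Re\kappa>0$, the function $h$ is harmonic off the closed bands. On the bands the two roots are non-real and conjugate. So the corresponding values of $z$ lie in the spectrum of $U$, and $U$ is reflectionless there.

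\medskip
\noindent{\it The obstacle problem.} The functions $(\kappa-1)^{-\vartheta/2}\psi_n$ are holomorphic in $\Re\kappa>0$, and by (\ref{lax}) they are locally bounded by $e^{C|t_n|}$. The logarithms of their moduli, divided by $|t_n|$, therefore converge to $h$ as subharmonic functions. By \cite[Theorem 3.2.13]{Hor}, their upper limit is at most $h$, uniformly on compact sets, and their integrals over real segments converge to those of $h$.

The diagonal Green function at $(x_n,t_n)$ is
\[
\frac1{M_n(\kappa)-M_n(-\kappa)}=\frac{\psi_n(\kappa)\psi_n(-\kappa)}{2\kappa}.
\]
By (\ref{flux}) with $r_-=0$, its spectral measure on $0<z<1$ is $\frac{r_+}{2\pi}|\psi_n|^2d\kappa$. There is no atom at $z=1$, because $\vartheta>-1$ makes the Green function $o(1/|z-1|)$ there. The masses of these measures are bounded, since $\M$ is compact. Jensen's inequality then gives $h\le0$ on $(0,1)$.

Where $h<0$, the measures tend to zero, and the same is true with $x_n$ replaced by $x_n+x$ for any fixed $x$. So $U$ has no spectrum at such points of $(0,1]$. In particular, $h=0$ on the bands.

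These properties determine $h$. Indeed, let $h_1$ and $h_2$ both have them. Then $h_1-h_2$ is subharmonic in $\Re\kappa>0$ off the closed bands of $h_2$, and is non-positive on them. It vanishes on the imaginary axis and at infinity. So $h_1\le h_2$, and by symmetry $h_1=h_2$.

\medskip
\noindent{\it The solution of the obstacle problem.} It remains to exhibit $g$ in each case:
\[
\begin{array}{lll}
\text{range} & \text{phase} & \text{band}\\[1ex]
\epsilon=-1,\ V\ge0\ \text{ or }\ \epsilon=1,\ V<-4 & g=\epsilon(V\kappa+4\kappa^3) & \text{none}\\[1ex]
\epsilon=-1,\ -6<V<0 & g=-4(\kappa^2+V/6)^{3/2} & (0,\sqrt{-V/6})\\[1ex]
\epsilon V\ge6 & g=\epsilon(4\kappa^2+V+2)\sqrt{\kappa^2-1} & (0,1)\\[1ex]
\epsilon=1,\ -4<V<6 & g'=12(\kappa^2-z_*)\sqrt{\dfrac{\kappa^2-k^2}{\kappa^2-1}} & (k,1)
\end{array}
\]
In the last line, $z_*\in(0,k^2)$ is fixed by $\int_0^kg'\,d\kappa=0$. The behaviour at infinity requires $V=6(1-k^2)-12z_*$, which is the second formula (\ref{bore}). This expression tends to $6$ as $k\to0$ and to $-4$ as $k\to1$, so every $V\in(-4,6)$ occurs.

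In each line, $h=0$ and $\Re\bigl(ig'(\kappa+i0)\bigr)\ge0$ on the band, so $h$ is subharmonic. Also $h<0$ on $(0,1]$ outside the closed band. Hence the spectrum of $U$ consists of $(-\infty,0]$ and the square of the closed band, and $U$ is reflectionless on it. The theorem now follows from (C). \hfill$\square$

\section{Conclusion}\label{sec:con}

We close with two questions that are not answered above.

\begin{itemize}
\item We have found the amplitude and the logarithmic phase in (\ref{up}), but not the constants $\delta_\pm$. Similarly, Theorem 5 gives the modulus of the bore, but not its phase $x_0$. Both would require a local analysis of (\ref{W}) near its singular points.

\item Higher non-autonomous symmetries \cite{AK} replace $z(z-1)$ in (\ref{W}) by a polynomial of higher degree. We expect an analogue of Theorem 1 to hold when its roots are real and simple. The Legendre equation would then be replaced by a Fuchsian equation with accessory parameters, so a closed formula like (\ref{alpha}) should not be expected.
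\end{itemize}

\end{document}
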